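\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Exchange Drag through Tunneling Bridges at Arbitrary Temperature and Tunneling Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the exchange transconductance of two electron layers joined by tunneling bridges. The calculation is of leading order in $1/E_F\tau$, but the tunneling rate, the screening parameter $\kappa d$ and the product $T\tau$ are arbitrary. One formula covers all the regimes that were treated separately before, and we prove that it is always negative. In the ballistic regime, previously thought to be temperature independent, it has a term linear in $T$. The constant part there is dominated by plasmons and exceeds the earlier result by a factor of order $\sqrt{\kappa d}$. We also solve the case of a single pinhole to all orders in its conductance, and find that the drag saturates.
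\end{abstract}

\maketitle

When two electron layers lie close together, a field $E_1$ along one of them drives a current $j_2=\sigma_DE_1$ in the other \cite{Gramila,NL}. The {\em transconductance} $\sigma_D$ determines the transresistance $\rho_D=-\sigma_D/\sigma^2$, where $\sigma$ is the conductivity of one layer. For insulated layers the leading contribution is friction between thermal density fluctuations. It requires electron--hole asymmetry and dies out as $T\to0$ \cite{ZM,KO}.

Oreg and Kamenev (OK) \cite{OK} found that pointlike bridges between the layers open an exchange channel that has neither limitation. For strong screening they obtained three asymptotic laws in the diffusive regime, together with a double integral connecting them. A separate calculation with a static interaction gave a constant in the ballistic regime. Oreg and Halperin (OH) \cite{OH} added the Hall response and the leakage current with its zero-bias anomaly. They showed that the exchange term dominates when the bridges sit in the middle of the sample. They went to third order in the bridge conductance and left nonperturbative tunneling open. To our knowledge the theory has not advanced since (see Ref.~\cite{NL}). For a {\em single} layer, however, Zala, Narozhny, and Aleiner (ZNA) \cite{ZNA} and Gornyi and Mirlin \cite{GM} have extended the Altshuler--Aronov correction \cite{AA} through the whole crossover from diffusive to ballistic motion.

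Here we obtain that crossover for the transconductance, to all orders in the tunneling rate, and we solve the problem of one arbitrarily strong pinhole. We use the model of OK: two identical layers a distance $d$ apart, with uncorrelated white-noise disorder and randomly placed point bridges. Each layer has density of states $\nu$ (both spins), Fermi velocity $v$ and inverse screening radius $\kappa=2\pi e^2\nu$. The tunneling rate is $\gamma=1/\tau_{12}$, and the total elastic rate, tunneling included, is $1/\tau$. We write $\ell=v\tau$, $D=v^2\tau/2$ and $\sigma=\nu D$, set $\hbar=k_B=1$, and measure conductances in units of $e^2/\hbar$. As in Refs.~\cite{OK,OH}, we keep the exchange channel with the interaction in the random phase approximation (RPA), to leading order in $1/E_F\tau$. This assumes that $\kappa$ and $1/d$ are small compared with $k_F$, and that $T\ll E_F$.

Our main result is
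\begin{equation}
\sigma_D=\frac{\gamma\tau}{4\pi}\,T\sum_{n\ge1}\Omega_n\Psi'(\Omega_n),\qquad
\Psi(\Omega)=\int_0^\infty\frac{y\,dy}{c}\,(X_+-X_-),
\label{main}
\end{equation}
where $\Omega_n=2\pi nT$ and
\begin{equation}
\begin{gathered}
X_\pm=\frac{1}{P_\pm N_\pm}\left[1+\frac{(P_\pm+c)^2}{P_+P_-}\right],\qquad
N_\pm=(1+\theta_\pm)P_\pm-\Omega,\\
P_+=y+\Omega,\qquad P_-=y+\Omega+2\gamma,\qquad
c=\frac{y+2z}{\tau(y+z)},\qquad z=\Omega+\frac1\tau,\\
\theta_\pm=\frac{Q}{\kappa(1\pm e^{-Qd})},\qquad v^2Q^2=y(y+2z).
\end{gathered}
\label{defs}
\end{equation}
It holds for any $T\tau$, $T\tau_{12}$, $\kappa d$ and $d/\ell$. We prove below that $\Psi'(\Omega)<0$ for all $\Omega>0$. The exchange transconductance is therefore {\em strictly negative for all values of these parameters}.

To state the limits of Eq.~(\ref{main}), let $\lambda=1/(1+\kappa d)$ and $Q_0=\min(\kappa,1/d)$. The symbol $\doteq$ means equality, to leading order, up to a temperature independent constant. In the diffusive regime, $T,\gamma\ll\min(1/\tau,DQ_0^2)$, the integral is elementary:
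\begin{subequations}
\label{diff}
\begin{gather}
\sigma_D\doteq-\frac1{8\pi^2}\sum_{n\ge1}\frac1n\,\frac{d}{ds}\big[sH(s)\big]_{s=1/(\pi nT\tau_{12})},\\
H(s)=2-\frac{2\ln(1+s)}{s}+\frac{(s+\lambda)\ln(s+\lambda)}{s+\lambda-1}
-\frac{(1+s)\ln(1+s)-(s+\lambda)\ln(s+\lambda)}{1-\lambda}.
\end{gather}
\end{subequations}
For $T\tau_{12}\gg1+\kappa d$ this becomes
\begin{equation}
\sigma_D\doteq-\frac{h}{24\pi T\tau_{12}},\qquad
h=\frac{(1+\kappa d)\ln(1+\kappa d)-\kappa d}{(\kappa d)^2}.
\label{h}
\end{equation}
At large $\kappa d$ one has $h\simeq\ln(\kappa d)/\kappa d$, which is the first law of OK. Their other two laws are also limits of Eq.~(\ref{diff}). These are $-3\zeta(3)\ln(T\tau_{12})/[8\pi^4(T\tau_{12})^2]$ for $1\ll T\tau_{12}\ll\kappa d$, and $\ln(T\tau_{12})/8\pi^2$ for $T\tau_{12}\ll1$.

In the ballistic regime our result differs from the known one. For $\max(1/\tau,\gamma/\lambda)\ll T\ll vQ_0$ we find
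\begin{subequations}
\label{ball}
\begin{equation}
\sigma_D=\sigma_0+\frac{T\tau^2}{4\pi(1+\kappa d)\,\tau_{12}},
\label{linear}
\end{equation}
where, for $\kappa d\gg1$,
\begin{equation}
\sigma_0\simeq-0.031\,\frac{1}{\sqrt{\kappa d}}\,\frac{v\tau^2}{d\,\tau_{12}}.
\label{plasmon}
\end{equation}
\end{subequations}
OK obtained only a constant, $-(\pi/32\kappa d)\,v\tau^2/d\tau_{12}$. Equation~(\ref{plasmon}) is parametrically larger because virtual plasmons, which a static interaction omits, dominate it. The linear term is the interlayer counterpart of the ZNA correction. It is smaller than $|\sigma_0|$, but it is the part that can be separated from a temperature independent background.

Our last result concerns the geometry of OH. Take two equal rectangular layers of length $L$, each with its own pair of contacts. Join them at the center by one pointlike pinhole of resistance $R_\perp$. Let $G_D$ be the short-circuit current in layer 2 per unit voltage across layer 1. In the diffusive regime, for a sample much longer and wider than $\sqrt{D/\lambda T}$,
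\begin{equation}
G_D\doteq-\frac{hD}{2\pi^2TL^2}\sum_{n\ge1}\frac1{n^2}\left(\frac1{{\cal L}_n}-\frac1{2{\cal L}_n^2}\right),\qquad
{\cal L}_n=2\pi\sigma R_\perp+\ln\frac{D}{a^2\Omega_n}.
\label{pin}
\end{equation}
Here $a$ is the larger of the pinhole radius and $\ell$, up to a numerical factor. The sum is dominated by $n\sim1$ and is cut off at $\Omega_n\sim D/a^2$. For large $R_\perp$ this is the first-order result of OH, proportional to $1/R_\perp$. As $R_\perp$ decreases, the effect grows and then saturates at
\[
G_D\simeq-\frac{hD}{12\,TL^2\ln(D/a^2T)},
\]
which no longer depends on the pinhole resistance.

The derivation starts from a formula for the interaction correction in a sample of any shape. The method is the Keldysh kinetic approach of Refs.~\cite{KA,ZNA,SR}. Related formulas are known for a single layer \cite{GM} and for networks of quantum dots \cite{GZ,KB}. We need one that includes both ballistic motion and interlayer links, so we derive it in full.

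Label the states on the two Fermi surfaces by $i=(a,{\bf r},{\bf n})$: layer, position and direction of motion. Give them weights $\nu_i$, which form a diagonal matrix $\hat\nu$. Impurities and bridges connect states at the same ${\bf r}$ by symmetric link conductances $\Gamma_{ij}$. In our model
\begin{equation}
\sum_j\Gamma_{ij}\psi_j=\nu_i\sum_bW_{ab}\langle\psi_b\rangle,\qquad
W_{12}=W_{21}=\gamma,\qquad W_{11}=W_{22}=\frac1\tau-\gamma,
\end{equation}
where $\langle\dots\rangle$ is the average over ${\bf n}$. We write $V_{ij}=V_i-V_j$ for any function $V$. The drift operator, collision operator and classical propagator are
\begin{equation}
\hat A=\hat\nu\,{\bf v}\cdot\nabla,\qquad
(\hat C V)_i=\sum_j\Gamma_{ij}V_{ij},\qquad
{\cal D}=(-i\omega\hat\nu+\hat A+\hat C)^{-1}.
\end{equation}
The quasiclassical Keldysh Green function obeys $\check g_i^2=1$ and
\begin{equation}
\nu_i\Big\{{\bf v}_i\cdot(\nabla+{\bf E}_i\partial_\epsilon)\check g_i
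-i[\epsilon-\check\phi_i,\check g_i]\Big\}
=\frac12\sum_j\Gamma_{ij}[\check g_i,\check g_j].
\label{eil}
\end{equation}
The field $\check\phi=\phi^{cl}+\sigma_x\phi^q$ decouples the interaction. Denoting its average by a bar, we have $\overline{\phi^q\phi^q}=0$ and $\overline{\phi_k^{cl}(\omega)\phi_l^q(-\omega)}=iU_{kl}(\omega)/2$. The retarded RPA interaction satisfies $U=U^0-U^0\Pi U$, with $\Pi=\hat\nu+i\omega\hat\nu{\cal D}\hat\nu$.

Multiply Eq.~(\ref{eil}) by $\sigma_x$, take the trace, average, and integrate over energy. The commutator with $\epsilon-\check\phi$ drops out, leaving the continuity equation
\begin{equation}
\nu_i{\bf v}_i\cdot(\nabla V_i-{\bf E}_i)+\sum_jI_{ij}=0.
\label{cont}
\end{equation}
Here, with $F_0=\tanh(\epsilon/2T)$,
\[
V_i=-\frac14\int d\epsilon\,\big(\overline{{\rm tr}\,\sigma_x\check g_i}-2F_0\big),\qquad
I_{ij}=\frac{\Gamma_{ij}}8\int d\epsilon\;\overline{{\rm tr}\,\sigma_x[\check g_i,\check g_j]}.
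\]
Without interaction $I_{ij}=\Gamma_{ij}V_{ij}$, and Eq.~(\ref{cont}) is the Boltzmann equation $(\hat A+\hat C)V=\hat\nu\,{\bf v}\cdot{\bf E}$.

To second order in the fluctuations $w,\bar w$, the constraint $\check g^2=1$ is solved by
\begin{equation}
\check g=\begin{pmatrix}
1-F\bar w-\frac12w\bar w&\;2F+w-F\bar wF-\frac12(w\bar wF+F\bar ww)\\[2pt]
\bar w&-1+\bar wF+\frac12\bar ww
\end{pmatrix}.
\end{equation}
We define $F_i(\epsilon)$ so that $w$ averages to zero. By causality, the averages of $\bar w$ and $\bar w\bar w$ vanish too. Let $\Lambda_{ij}(\epsilon)$ be the average of $w_i\bar w_j+\bar w_jw_i$. Matrix multiplication gives
\begin{align*}
\overline{{\rm tr}\,\sigma_x\check g_i}&=2F_i-\tfrac12F_i\Lambda_{ii},\\
\overline{{\rm tr}\,\sigma_x[\check g_i,\check g_j]}&=(F_j-F_i)(4-\Lambda_{ii}-\Lambda_{jj})+F_j\Lambda_{ij}-F_i\Lambda_{ji}.
\end{align*}
Hence $I_{ij}=\Gamma_{ij}V_{ij}+\delta I_{ij}$, with
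\begin{equation}
\delta I_{ij}=\frac{\Gamma_{ij}}8\int d\epsilon\,
\big[F_i(\Lambda_{jj}-\Lambda_{ji})-F_j(\Lambda_{ii}-\Lambda_{ij})\big].
\label{dI}
\end{equation}

The off-diagonal components of the linearized Eq.~(\ref{eil}) are
\begin{equation}
\begin{aligned}
({\cal D}^{-1}+\hat\nu\,{\bf v}\cdot{\bf E}\,\partial_\epsilon)\,w(\epsilon,\epsilon-\omega)
&=2i\hat\nu\,\phi^{cl}(\omega)\,[F(\epsilon)-F(\epsilon-\omega)],\\
\bar w(\epsilon-\omega,\epsilon)&=2i{\cal D}^T\hat\nu\,\phi^q(-\omega).
\end{aligned}
\end{equation}
We have omitted the part of $w$ proportional to $\phi^q$, since it does not correlate with $\bar w$. In linear response $F_i=F_0-V_iF_0'$. With $f=F_0(\epsilon+\omega)-F_0(\epsilon-\omega)$ we obtain
\begin{equation}
\Lambda_{ij}=-\frac i\pi\int d\omega\,\big[fK_{ij}-\partial_\epsilon f\,(V_iK_{ij}+M_{ij})\big],
\qquad K={\cal D}\hat\nu U\hat\nu{\cal D},
\end{equation}
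where $M={\cal D}\big([V,{\cal D}^{-1}]+\hat\nu\,{\bf v}\cdot{\bf E}\big)K$ and $V$ is regarded as a diagonal matrix. The Boltzmann equation turns this into
\begin{equation}
M=-{\cal D}JK,\qquad (J\psi)_i=\sum_j\Gamma_{ij}V_{ij}(\psi_j-\psi_i).
\label{J}
\end{equation}
The energy integrals are $\int F_0f\,d\epsilon=0$ and $\int F_0'f\,d\epsilon=-\int F_0\,\partial_\epsilon f\,d\epsilon=4b'(\omega)$, where $b(\omega)=\omega\coth(\omega/2T)$. Equation~(\ref{dI}) becomes
\begin{equation}
\delta I_{ij}=\frac{i\Gamma_{ij}}{2\pi}\int d\omega\,b'(\omega)
\big[V_{ij}(K_{ii}+K_{jj}-K_{ij}-K_{ji})+M_{ii}-M_{ij}-M_{jj}+M_{ji}\big].
\label{dI2}
\end{equation}

Any measured current has the form ${\cal P}=\int\tilde{\bf E}\cdot{\bf j}+\sum_\alpha\tilde V_\alpha I_\alpha$. Here $I_\alpha$ is the current entering from contact $\alpha$, and $\tilde{\bf E}$, $\tilde V_\alpha$ are test fields and voltages. Let $\tilde V_i$ be the classical solution for this test drive, with ${\bf n}$ reversed. It satisfies $(\hat C-\hat A)\tilde V=-\hat\nu\,{\bf v}\cdot\tilde{\bf E}$.

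By Eq.~(\ref{cont}), the correction to the distribution obeys $[(\hat A+\hat C)\delta V]_i=-\sum_j\delta I_{ij}$. Multiplying by $\tilde V_i$ and integrating by parts gives $\delta{\cal P}=\sum_{\rm links}\tilde V_{ij}\delta I_{ij}$. We insert Eq.~(\ref{dI2}), integrate by parts in $\omega$, and close the contour on the poles of $b$. With $\Omega=-i\omega$, the result is
\begin{equation}
\begin{gathered}
\delta{\cal P}=2T\sum_{n\ge1}\Omega_n\Phi'(\Omega_n),\\
\Phi=\sum_{\rm links}\Gamma_{ij}V_{ij}\tilde V_{ij}(K_{ii}+K_{jj}-K_{ij}-K_{ji})
+{\rm Tr}\big(\tilde J^T{\cal D}JK\big),
\end{gathered}
\label{master}
\end{equation}
where $\tilde J$ is Eq.~(\ref{J}) with $V\to\tilde V$. The first term is the zero-bias anomaly of each link, and the second is the nonlocal correction. A spatially uniform fluctuating potential drops out of both, as gauge invariance requires.

We now evaluate $\Phi$ per unit area for uniformly distributed bridges. Apply a unit field along $x$ in layer 1 and a unit test field in layer 2. Then $V=\delta_{a1}\ell n_x$, $\tilde V=-\delta_{a2}\ell n_x$ and $\delta{\cal P}=\sigma_D$. At wave vector ${\bf Q}$ define
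\[
S=\sqrt{z^2+v^2Q^2}=y+z,\qquad
u({\bf n})=\frac{S}{z+iv{\bf Q}\cdot{\bf n}},\qquad R=(S-W)^{-1}.
\]
Note that $\langle u\rangle=1$. The $2\times2$ matrix $R$ has eigenvalues $1/P_\pm$ in the channels that are even and odd under exchange of the layers. Solving the Boltzmann equation with a source $s_a({\bf n})$ gives
\begin{equation}
\nu({\cal D}s)_a=\frac{us_a}{S}+u\sum_b\Big(R_{ab}-\frac{\delta_{ab}}S\Big)\langle us_b\rangle.
\label{prop}
\end{equation}
It follows that $K_{a{\bf n},b{\bf n}'}=u({\bf n})u({\bf n}')(RUR)_{ab}$ and $\Pi_\pm=\nu(1-\Omega/P_\pm)$. Since $\nu U^0_\pm=1/\theta_\pm$, the screened interaction is $\nu U_\pm=P_\pm/N_\pm$. We need two angular averages, the second of which follows from the first by differentiating $\langle n_xu\rangle/S$ with respect to $z$:
\begin{equation}
m\equiv\langle n_xu\rangle=-\frac{iQ_xy}{vQ^2},\qquad \langle n_xu^2\rangle=c\tau m.
\end{equation}

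Only interlayer links enter the first term of $\Phi$, with $V_{ij}\tilde V_{ij}=\ell^2n_xn_x'$. They contribute $-2\nu\gamma\ell^2m^2(RUR)_{12}$ at each ${\bf Q}$.

The second term contains $J$ acting on the function $uR_{ak}$, where $k$ is the layer in which the interaction line ends. This gives $\nu\ell s_a$, with
\begin{equation}
\begin{aligned}
s_a&=\delta_{a1}n_x\big[(SR-1)_{1k}-uR_{1k}/\tau\big]-mW_{a1}R_{1k},\\
\langle us_a\rangle&=m\big[(R^{-1})_{a1}R_{1k}-\delta_{a1}B_{1k}\big],\qquad B=1+cR.
\end{aligned}
\end{equation}
Likewise $\tilde J$ gives $-\nu\ell\tilde s_a$, where $\tilde s$ is $s$ with $1\to2$ and $k\to l$. In each layer one of $s$, $\tilde s$ is independent of ${\bf n}$, so $\langle\tilde s_aus_a\rangle=\langle u\tilde s_a\rangle\langle us_a\rangle$. Equation~(\ref{prop}) then yields
\[
\nu\sum_a\langle\tilde s_a({\cal D}s)_a\rangle
=\sum_{ab}\langle u\tilde s_a\rangle R_{ab}\langle us_b\rangle
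=m^2\big[R_{12}B_{1k}B_{2l}-\gamma R_{1k}R_{2l}\big].
\]
We multiply by $-\nu\ell^2U_{kl}$, sum over $k$ and $l$, and add the first term:
\begin{equation}
\Phi=-\nu\ell^2\int\frac{d^2Q}{(2\pi)^2}\;m^2\big[\gamma(RUR)_{12}+R_{12}(BUB)_{12}\big].
\label{Phi}
\end{equation}
Since $R_{12}=\gamma/P_+P_-$, the bracket equals $\gamma(X_+-X_-)/2\nu$. Also $-m^2=(Q_x/Q)^2\,y/c\tau S$ and $v^2Q\,dQ=S\,dy$. Thus $\Phi=\gamma\tau\Psi/8\pi$, which establishes Eq.~(\ref{main}).

Equation~(\ref{Phi}) can be checked against the diagrams of OK at both ends. For $c\gg P_\pm$ it reduces to their Eq.~(12). For $c\ll P_\pm$, to first order in $\gamma$, it reduces to their Eq.~(17), except that $U_{12}$ depends on frequency.

To prove that $\Psi'<0$, we pass from $X_+$ to $X_-$ in two steps. First we change the channel while keeping $\theta=\theta_+$, and then we change $\theta_+$ to $\theta_-$. Let $N_0=(1+\theta_+)P_--\Omega$ be the intermediate denominator. It satisfies $N_0-N_+=2\gamma(1+\theta_+)$ and $P_+N_0-P_-N_+=2\gamma\Omega$. With these identities the two steps give
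\begin{equation}
\begin{aligned}
\frac{X_+-X_-}{c}={}&\frac{2\gamma}{N_+}\left\{\frac{1+\theta_+}{N_0}
\left[\frac1{cP_+}+\frac1{cP_-}+\frac2{P_+P_-}+\frac{c}{P_+P_-^2}\right]
+\frac{c}{P_+^2P_-^2}\right\}\\
&+\frac{\theta_--\theta_+}{cN_0N_-}\left[1+\frac{P_-}{P_+}\Big(1+\frac c{P_-}\Big)^2\right].
\end{aligned}
\label{sign}
\end{equation}
Now increase $\Omega$ at fixed $y$. The quantities $P_\pm$, $c$, $Q$ and $\theta_\pm$ increase. So do $N_+$, $N_0$ and $N_-$, and so does
\[
\frac{N_0}{1+\theta_+}=y+2\gamma+\frac{\theta_+\Omega}{1+\theta_+}.
\]
The ratio $P_-/P_+$ decreases, as does $\theta_--\theta_+=Q/(\kappa\sinh Qd)$. Finally, $c/P_-$ decreases, because $\gamma\le1/\tau$ implies $P_-\le y+2z$ and hence
\[
\partial_\Omega\ln c=\frac{y}{(y+z)(y+2z)}<\frac1{P_-}.
\]
Every term of Eq.~(\ref{sign}) is therefore a product of positive decreasing factors. The range of $y$ does not depend on $\Omega$, so $\Psi'<0$ and $\sigma_D<0$.

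In the diffusive regime the temperature dependence comes from $y,\Omega\lesssim\max(T,\gamma)$. There $c=2/\tau\gg P_\pm$, $\theta_+=0$ and $\theta_-=1/\kappa d$. Putting $y=\Omega x$ and $s=2\gamma/\Omega$, we find $\gamma\tau\Psi=H(s)/\Omega$, with
\begin{equation}
H=\int_0^\infty x\,dx\left(\frac1{x+1}-\frac1{x+1+s}\right)
\left(\frac1x-\frac1{x+1}-\frac1{x+s+\lambda}+\frac1{x+1+s}\right).
\end{equation}
For a large cutoff $x_0$, each product integrates as
\[
\int_0^{x_0}\frac{x\,dx}{(x+\alpha)(x+\beta)}=\ln x_0-\frac{\alpha\ln\alpha-\beta\ln\beta}{\alpha-\beta}.
\]
The cutoff cancels in the sum, and Eq.~(\ref{diff}) follows. The three asymptotic laws correspond to $H\simeq hs$ for $s\ll\lambda$, $H\simeq s^2\ln(1/s)$ for $\lambda\ll s\ll1$, and $H\to1$ for $s\gg1$.

In the ballistic regime every $\Omega_n$ is much larger than $1/\tau$ and $\gamma/\lambda$. We may then set $z=\Omega$ and $\gamma=0$ in $\Psi$, and neglect $c/P_\pm$. The dropped $1/\tau$ terms change $\Psi'$ by a relative amount of order $\ln(2+\kappa d)/\Omega\tau$. This leaves $\Psi=2\tau{\cal I}$, with
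\begin{equation}
{\cal I}(\Omega)=\int_0^\infty\frac{dQ}{Q}
\left[\frac{\theta_-p}{p+\theta_-}-\frac{\theta_+p}{p+\theta_+}\right],\qquad
p=1-\frac{\Omega}{\sqrt{\Omega^2+v^2Q^2}}.
\label{I}
\end{equation}
For $Q\ll Q_0$ the bracket depends only on $vQ/\Omega$. It vanishes as $Q\to0$ and tends to $\lambda$ for $vQ\gg\Omega$. Hence $\Omega{\cal I}'\to-\lambda$ for $\Omega\ll vQ_0$, and the Euler--Maclaurin formula gives
\begin{equation}
\sigma_D=\frac{\gamma\tau^2}{2\pi}\,T\sum_{n\ge1}\Omega_n{\cal I}'(\Omega_n)
\simeq-\frac{\gamma\tau^2}{4\pi^2}\int_0^\infty{\cal I}\,d\Omega+\frac{\gamma\tau^2\lambda T}{4\pi}.
\end{equation}
This is Eq.~(\ref{linear}), with an expression for $\sigma_0$ valid at any $\kappa d$.

For $\kappa d\gg1$ the relevant $\theta_\pm$ are small. The frequency integral is then dominated by $\Omega\gg vQ$, where $p\simeq v^2Q^2/2\Omega^2$. The two terms in Eq.~(\ref{I}) become $\theta_\pm\omega_\pm^2/(\Omega^2+\omega_\pm^2)$, where $\omega_\pm=vQ/\sqrt{2\theta_\pm}$ are the optical and acoustic plasmon frequencies. Integrating over $\Omega$ gives
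\begin{equation}
\sigma_0=-\frac{\gamma\tau^2v}{8\sqrt2\,\pi}\int_0^\infty dQ\,\big(\sqrt{\theta_-}-\sqrt{\theta_+}\big)
=-\frac{\gamma\tau^2v}{8\sqrt{2\pi}\,d\sqrt{\kappa d}}
\sum_{k\ {\rm odd}}\binom{2k}{k}\frac{1}{4^kk^{3/2}}.
\end{equation}
The sum equals $0.628$, which yields Eq.~(\ref{plasmon}). Relative corrections are of order $(\kappa d)^{-1/2}$, the size of the static result.

It remains to treat the pinhole. On scales beyond $\ell$ the Green function obeys the Usadel equation. Its lattice form is Eq.~(\ref{eil}) with ${\bf v}_i=0$ and with $i$ labeling small cells \cite{Nazarov}, so Eq.~(\ref{master}) applies with $\hat A=0$.

Hold the contacts of layer 1 at $\pm1/2$, and put test voltages $\pm1/2$ on those of layer 2. Then $V=-\delta_{a1}x/L$ and $\tilde V=-\delta_{a2}x/L$ for every $R_\perp$, because no voltage drops across the pinhole. The classical transconductance and the first term of $\Phi$ both vanish. The operators $J$ and $\tilde J$ equal $(2\sigma/L)\partial_x$ in layers 1 and 2, respectively.

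The pinhole adds the rank-one term $|\chi\rangle\langle\chi|/R_\perp$ to $\hat C$, where $|\chi\rangle=|1,0\rangle-|2,0\rangle$. Let ${\cal D}_0=1/[\nu(DQ^2+\Omega)]$ be the propagator of an isolated layer, so that $\langle0|{\cal D}_0|0\rangle=\ln(D/a^2\Omega)/4\pi\sigma$. Then, exactly,
\begin{equation}
{\cal D}_{21}=t\,{\cal D}_0|0\rangle\langle0|{\cal D}_0,\qquad
\frac1t=R_\perp+2\langle0|{\cal D}_0|0\rangle=\frac{\cal L}{2\pi\sigma}.
\end{equation}
The pinhole also changes the screening. The RPA equation can be rewritten as
\begin{equation}
\Omega K=Z-{\cal D},\qquad Z=\big[\hat C+\Omega(\hat\nu^{-1}+U^0)^{-1}\big]^{-1}.
\end{equation}
The change in $K$ therefore consists of two rank-one terms, built from $Z_0|\chi\rangle$ and ${\cal D}_0|\chi\rangle$, where $Z_0$ is $Z$ without the pinhole. Both functions are isotropic about the pinhole. They enter $\Phi$ only through matrix elements such as $\langle0|{\cal D}_0\partial_xZ_0|0\rangle$, which vanish by parity.

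We may thus use the value of $K$ without tunneling, $\nu K_{12}=\lambda/[2DQ^2(DQ^2+\lambda\Omega)]$. Since $h=\lambda\int_0^\infty dx/[(x+\lambda)(x+1)^2]$, we get
\begin{equation}
\Phi=\frac{4\sigma^2t}{L^2}\int\frac{d^2Q}{(2\pi)^2}\,Q_x^2\,{\cal D}_0^2K_{12}
=\frac{hD}{2L^2\Omega^2{\cal L}}.
\end{equation}
Inserting this in Eq.~(\ref{master}) and using $\Omega\,\partial_\Omega{\cal L}=-1$ gives Eq.~(\ref{pin}).

Two other contributions compete with these in an experiment. The first is leakage through bridges that have a voltage across them. Its zero-bias anomaly, contained in the first term of Eq.~(\ref{master}), depends on temperature. As OH pointed out, it must be suppressed by keeping the bridges close to the line on which the two layers have equal potentials. The second is frictional drag, which for $\kappa d\gg1$ and $d\ll\ell$ equals $\zeta(3)(T\tau)^2/[16(\kappa d)^2(k_Fd)^2]$ \cite{KO,NL}. The linear term of Eq.~(\ref{linear}) exceeds it for $T\lesssim\kappa d\,(k_Fd)^2/\tau_{12}$. Since $k_Fd\gg1$, this is compatible with the condition $T\gg\kappa d/\tau_{12}$.

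We have not included higher orders in $1/E_F\tau$, or the triplet channel, which is weak for $\kappa\ll k_F$. The sign theorem refers to the exchange channel alone. The triplet interaction has no interlayer element in the absence of tunneling, so it does not affect Eqs.~(\ref{h}) and (\ref{ball}), which are of first order in $\gamma$.

In summary, Eq.~(\ref{main}) gives the exchange transconductance from the multiple-tunneling regime to the ballistic one, and it is negative throughout. It confirms the diffusive laws of OK and replaces their ballistic constant by a plasmon term plus a term linear in temperature. For a single pinhole the effect saturates once the pinhole resistance falls below the spreading resistance of the layers.

\begin{thebibliography}{99}
\bibitem{Gramila} T.~J. Gramila, J.~P. Eisenstein, A.~H. MacDonald, L.~N. Pfeiffer, and K.~W. West, Phys. Rev. Lett. {\bf 66}, 1216 (1991).
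\bibitem{NL} B.~N. Narozhny and A. Levchenko, Rev. Mod. Phys. {\bf 88}, 025003 (2016).
\bibitem{ZM} L. Zheng and A.~H. MacDonald, Phys. Rev. B {\bf 48}, 8203 (1993).
\bibitem{KO} A. Kamenev and Y. Oreg, Phys. Rev. B {\bf 52}, 7516 (1995).
\bibitem{OK} Y. Oreg and A. Kamenev, Phys. Rev. Lett. {\bf 80}, 2421 (1998). Equation numbers refer to cond-mat/9709037.
\bibitem{OH} Y. Oreg and B.~I. Halperin, Phys. Rev. B {\bf 60}, 5679 (1999); cond-mat/9905029.
\bibitem{ZNA} G. Zala, B.~N. Narozhny, and I.~L. Aleiner, Phys. Rev. B {\bf 64}, 214204 (2001).
\bibitem{GM} I.~V. Gornyi and A.~D. Mirlin, Phys. Rev. B {\bf 69}, 045313 (2004).
\bibitem{AA} B.~L. Altshuler and A.~G. Aronov, in {\em Electron--Electron Interactions in Disordered Systems}, edited by A.~L. Efros and M. Pollak (North-Holland, Amsterdam, 1985).
\bibitem{KA} A. Kamenev and A. Andreev, Phys. Rev. B {\bf 60}, 2218 (1999).
\bibitem{SR} P. Schwab and R. Raimondi, Ann. Phys. (Leipzig) {\bf 12}, 471 (2003).
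\bibitem{GZ} D.~S. Golubev and A.~D. Zaikin, Phys. Rev. B {\bf 70}, 165423 (2004).
\bibitem{KB} J.~N. Kupferschmidt and P.~W. Brouwer, Phys. Rev. B {\bf 78}, 125313 (2008).
\bibitem{Nazarov} Yu.~V. Nazarov, Superlattices Microstruct. {\bf 25}, 1221 (1999).
\end{thebibliography}

\end{document}
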